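# Perfect Foresight and Cycles in Coordination Games with Changing Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordination games in which popular strategies lose value over time generate cycles when agents are myopic. The paper determines when such cycles survive perfect foresight. In the two-strategy model of Loginov (2021) the answer depends only on the discount rate $\theta$, the speed of payoff change $r$, and the strength $s$ of the incentives to coordinate. If $\theta\le r/s$, every perfect foresight path converges to the steady state. If $\theta>r/s$, there is exactly one cycle, its period solves an explicit equation, and every nonconstant path converges to it. In positive definite games with any number of strategies, all paths converge under all perturbed choice rules if and only if the game has a potential and a matrix version of the same inequality holds. Sufficient patience also eliminates cycles under nonlinear negative feedback, including the oscillating tragedy of the commons.

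## 1. Introduction

Many interactions reward coordination in the short run and penalize it in the long run. The users of a platform, for instance, gain from each other's presence while congestion gradually builds up. Loginov (2021) models this tension as a coordination game in which the payoff to a strategy erodes with its use. Under the best response dynamics and the logit dynamics with little noise the population cycles forever, however slow the erosion is. Similar oscillations are central to the theory of games with environmental feedback (Weitz et al., 2016; Tilman et al., 2020).

The agents in these models are repeatedly overtaken by a change that they could have predicted. Are the cycles a property of the interaction, or a consequence of myopia? Loginov poses this question for the perfect foresight dynamics of Matsui and Matsuyama (1995) and leaves it open, suggesting that the cycles may persist because no strategy can remain optimal forever. The difficulty is that expectations in coordination games can be self-fulfilling. An initial state may admit many equilibrium paths, and a prediction has to cover all of them.

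We answer the question completely for Loginov's model (Proposition 3). If the discount rate $\theta$ is at most $r/s$, all paths converge to the steady state. Otherwise there is a unique cycle, and all nonconstant paths converge to it. In either case history and expectations matter only in the transition and for the timing of the cycle.

The convergence result goes well beyond two strategies. In any potential game, all paths converge if $\theta$ times the Hessian of the potential is bounded by the feedback matrix (Proposition 1). This holds for exact best responses, for logit choice, and for every other rule generated by a convex control cost. Among positive definite games, both the potential and the inequality are necessary for such a conclusion (Proposition 2). Finally, patience restores convergence under nonlinear negative feedback (Proposition 4).

The intuition is a comparison of leads and lags. Consider an oscillation of frequency $\omega$ in the two-strategy game. Inertia makes behavior lag behind decisions, and foresight makes decisions lead payoffs. The two effects cancel when $\theta=0$, and in general they leave a lag whose tangent is $\theta\omega/(1+\theta+\omega^2)$. Negative feedback makes payoffs lead behavior by an angle whose tangent is $r/(s\omega)$. An oscillation can sustain itself only if the two angles agree, which is possible exactly when $\theta>r/s$. Our results are global and nonlinear versions of this observation.

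Several strands of work are related. With fixed payoffs, Hofbauer and Sorger (1999) use a Hamiltonian to show that patient agents select the maximizer of the potential, and we build on their function. Höfer (2026) uses a Lyapunov functional to prove that, in potential mean field games without an environmental state, all limit points of equilibria are stationary. Bounds on the discount rate in terms of curvature are familiar from turnpike theory for concave problems (Cass and Shell, 1976), whereas our games have increasing returns.

The stabilizing role of anticipation has been noted by Tilman et al. (2021), whose agents extrapolate the environment linearly, and by Werning and Lorenzoni (2026) in a model of price setting. Beaudry et al. (2020) show that complementarities and accumulation can generate limit cycles among forward-looking agents. What we add is an exact threshold and a description of all equilibrium paths on both sides of it.

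Section 2 introduces the model. Section 3 treats patient agents, Section 4 treats impatient agents, and Section 5 considers nonlinear feedback. Section 6 concludes.

## 2. The Model

### 2.1 The Base Game

A continuum of agents choose among $n\ge2$ strategies. The population state $x$ lies in the simplex $X$, whose tangent space is $TX=\{z\in\mathbb R^n:\sum_i z_i=0\}$. Only payoff differences matter, so we project all payoff vectors onto $TX$. The base game is a $C^1$ map $F:X\to TX$. It is a *potential game* if $F=\nabla f$ for some $f$.

The game is *linear* if its derivative is a constant operator $A$ on $TX$, as under random matching. A linear game has a potential if and only if $A$ is symmetric. It is *positive definite* if $\langle z,Az\rangle>0$ for all nonzero $z\in TX$. This class contains all two-strategy coordination games and all pure coordination games. For symmetric operators, $A\preceq B$ means that $B-A$ is positive semidefinite.

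### 2.2 Evolution of Preferences

Suppose that the payoff to strategy $i$ changes at the rate $\hat x-r_ix_i$, where $r_i>0$. After projection, the current payoff vector $\pi$ satisfies

$$\pi=F(x)-y,\qquad \dot y=R(x-k). \tag{1}$$

Here $y\in TX$ is the accumulated loss, $k_i$ is proportional to $1/r_i$, and $R$ is the projection of $\operatorname{diag}(r_i)$. We allow any interior state $k$ and any symmetric positive definite operator $R$ on $TX$. Throughout, $z=x-k$.

Loginov's model has two strategies, Left and Right, with $r_1+r_2=r>0$. For $e=(1,-1)$ we have $\langle e,Re\rangle=r$, and $s=\langle e,Ae\rangle>0$ is the alignment of the game. Thus $\theta A\preceq R$ means $\theta\le r/s$.

### 2.3 Joint Dynamics of Strategies, Preferences, and Expectations

Revision opportunities arrive at rate 1, and agents discount at rate $\theta\ge0$. Put $\rho=1+\theta$. The values of committing to the various strategies until the next opportunity are

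$$p(t)=\int_0^\infty e^{-\rho\tau}\pi(t+\tau)\,d\tau,\qquad\text{so that}\qquad \dot p=\rho p-\pi. \tag{2}$$

A revising agent picks $\beta\in X$ to maximize $\langle p,\beta\rangle-c(\beta)$. The *control cost* $c$ is continuous and convex on $X$ and differentiable at $k$. The case $c=0$ is that of Matsui and Matsuyama, and an entropy cost gives logit choice. Let $h(p)$ be the maximum. The set of maximizers is the subdifferential $\partial h(p)$, and

$$\dot x=\alpha-x,\qquad \alpha(t)\in\partial h(p(t))\quad\text{for almost all }t. \tag{3}$$

A *perfect foresight path*, or simply a *path*, is a Lipschitz function $(x,y):[0,\infty)\to X\times TX$ satisfying (1)–(3). Every bounded solution $(x,y,p)$ of the differential relations in (1)–(3) with $x\in X$ is a path. The only constant path is the *steady state*

$$x=k,\qquad p=\nabla c(k),\qquad y=F(k)-\rho\nabla c(k).$$

Since $h$ is convex, $\frac{d}{dt}h(p)=\langle\alpha,\dot p\rangle$ almost everywhere along any path.

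**Lemma 1.** *There is a path from every initial condition, and every path is bounded.*

*Proof.* Existence follows the standard argument (see Oyama et al., 2008). The measurable functions $\alpha:[0,\infty)\to X$ form a convex, weakly compact subset of $L^2(e^{-t}dt)$. Each $\alpha$ determines $x$, $y$, and $p$. If $\alpha_j\to\alpha$ weakly, the corresponding $p_j$ converge pointwise and are bounded by a fixed multiple of $1+t$, so they converge in norm. The functional $\beta\mapsto\int e^{-t}(\langle p,\beta\rangle-c(\beta))\,dt$ is concave and weakly upper semicontinuous. Hence the map from $\alpha$ to the set of its maximizers has nonempty convex values and a closed graph. The Kakutani–Fan–Glicksberg theorem gives a fixed point, which is a path.

For boundedness let $w=y+Rz$, so that $\dot w=R(\alpha-k)$. Since $F$ and $\dot y$ are bounded, (2) gives $\rho p=-w+O(1)$. Since $k$ is interior and $c$ is bounded, $\langle p,\alpha-k\rangle\ge\delta|p|-O(1)$ for some $\delta>0$. Therefore

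$$\frac{d}{dt}\,\frac12\langle w,R^{-1}w\rangle=\langle w,\alpha-k\rangle\le-\delta|w|+O(1).$$

It follows that $w$, $y$, and $p$ are bounded. ∎

## 3. Patient Agents

The first two lemmas do not use the law of motion of $y$, and we will apply them again in Section 5. They concern bounded Lipschitz paths satisfying (2) and (3), with $\pi=\nabla_x\Phi(x,y)$ for a $C^2$ function $\Phi$. In a potential game with feedback (1), we take $\Phi=f(x)-\langle y,x-k\rangle$. We write time as a subscript when convenient, and all $O(\cdot)$ terms are uniform in $T$.

**Lemma 2.** *Let $D(t,\tau)=\Phi(x_t,y_t)-\Phi(x_{t+\tau},y_{t+\tau})-\langle\pi_{t+\tau},x_t-x_{t+\tau}\rangle$. Then*

$$-\int_0^T\langle\nabla_y\Phi,\dot y\rangle\,dt=\theta\rho\int_0^\infty e^{-\rho\tau}\int_0^TD(t,\tau)\,dt\,d\tau+O(1). \tag{4}$$

*Proof.* The function $H=h(p)-\langle p,x\rangle+\Phi(x,y)$ is bounded along the path, and

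$$\dot H=\langle\alpha-x,\dot p\rangle+\langle\pi-p,\dot x\rangle+\langle\nabla_y\Phi,\dot y\rangle=\theta\langle\dot x,p\rangle+\langle\nabla_y\Phi,\dot y\rangle .$$

So the left-hand side of (4) equals $\theta\int_0^T\langle\dot x,p\rangle\,dt+O(1)$. By (2), $-\dot p_t=\rho\int_0^\infty e^{-\rho\tau}(\pi_t-\pi_{t+\tau})\,d\tau$. Integration by parts gives

$$\int_0^T\langle\dot x,p\rangle\,dt=\rho\int_0^\infty e^{-\rho\tau}\int_0^T\langle x_t,\pi_t-\pi_{t+\tau}\rangle\,dt\,d\tau+O(1).$$

The inner integrand differs from $D(t,\tau)$ by $b_t-b_{t+\tau}$, where $b=\langle x,\pi\rangle-\Phi$ is bounded. This difference integrates over $[0,T]$ to $O(\tau)$. ∎

**Lemma 3.** *Suppose that $\pi_{t+\tau}-\pi_t\to0$ as $t\to\infty$ for each $\tau$. Then $\rho p-\pi\to0$, and every limit point $(\bar x,\bar p)$ of $(x,p)$ satisfies $\bar x\in\partial h(\bar p)$.*

*Proof.* By dominated convergence, $\dot p=\rho p-\pi\to0$. If $(x,p)(t_j)\to(\bar x,\bar p)$, then $p(t_j-\tau)\to\bar p$ uniformly for $\tau\in[0,T]$. Hence $\alpha(t_j-\tau)$ approaches the convex set $\partial h(\bar p)$. Since

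$$x(t_j)=e^{-T}x(t_j-T)+\int_0^Te^{-\tau}\alpha(t_j-\tau)\,d\tau,$$

the distance from $\bar x$ to this set is at most $e^{-T}\operatorname{diam}X$, for every $T$. ∎

Under (1), boundedness of $y$ implies that $k$ is the only possible limit of $x$. If $x\to k$, Lemma 3 shows that $p$ and $y$ also converge to their steady state values. So convergence of $x$ is equivalent to convergence of the whole path.

**Proposition 1.** *Consider a potential game with $\theta\nabla^2f(x)\preceq R$ for all $x\in X$. For every control cost, every perfect foresight path converges to the steady state.*

*Proof.* Let $C_T(\tau)=\int_0^T\langle Rz_t,z_{t+\tau}\rangle\,dt$ and $J_T=\int_0^\infty e^{-\rho\tau}C_T(\tau)\,d\tau$. The left-hand side of (4) is $C_T(0)$, and

$$D(t,\tau)=\big[f(x_t)-f(x_{t+\tau})-\langle F(x_{t+\tau}),x_t-x_{t+\tau}\rangle\big]+\langle y_{t+\tau}-y_t,z_t\rangle .$$

By assumption, $\theta$ times the bracket is at most $\frac12\langle z_t-z_{t+\tau},R(z_t-z_{t+\tau})\rangle$. The integral of this bound over $[0,T]$ is $C_T(0)-C_T(\tau)+O(\tau)$. The integral of the last term of $D$ is $\int_0^\tau C_T(\sigma)\,d\sigma$. Substituting into (4) yields

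$$C_T(0)\le C_T(0)-\rho J_T+\theta J_T+O(1).$$

Since $\rho-\theta=1$, $J_T$ is bounded above.

Now let $\xi_t=\int_0^\infty e^{-\rho\tau}z_{t+\tau}\,d\tau$, so that $z=\rho\xi-\dot\xi$. Then

$$J_T=\int_0^T\langle Rz,\xi\rangle\,dt=\rho\int_0^T\langle R\xi,\xi\rangle\,dt+O(1).$$

Thus $\xi$ is square integrable. Both $\xi$ and $\dot\xi$ are Lipschitz, so $\xi\to0$ and then $\dot\xi\to0$. Hence $z\to0$. ∎

The comparison of a path with its own time shifts is adapted from the multiplier method of Zames and Falb (1968). Note how the result reverses the selection obtained with fixed payoffs. In a positive definite potential game, patient agents facing any positive feedback speed settle at a mixed state, which *minimizes* the potential of the limiting game.

The next result shows that the hypotheses cannot be weakened.

**Proposition 2.** *Consider a linear game in which $A$ is positive definite or symmetric. The following are equivalent.*

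*(i) For every control cost, all perfect foresight paths converge.*

*(ii) For no control cost is there a nonconstant periodic path.*

*(iii) $A$ is symmetric and $\theta A\preceq R$.*

*Proof.* Proposition 1 shows that (iii) implies (i), and (i) clearly implies (ii). Suppose that (iii) fails. Take $c(\beta)=\frac1{2\sigma}\langle\beta-k,S(\beta-k)\rangle$ with $\sigma>0$ and $S$ symmetric positive definite. For small $p$ we have $\alpha=k+\sigma S^{-1}p$, so the system is exactly linear near the steady state. Its characteristic roots solve

$$\det\big[\lambda(\lambda+1)(\rho-\lambda)S-\sigma(\lambda A-R)\big]=0. \tag{5}$$

Zero is never a root. A purely imaginary root gives small periodic solutions, which are paths, so it suffices to find one.

If $A$ is symmetric, there is $v\ne0$ with $Av=aRv$ and $\theta a>1$. Take $S=R$, $\omega^2=\rho/(\theta a-1)$, and $\sigma=\theta\omega^2$. Then $\lambda=i\omega$ solves (5).

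If $A$ is not symmetric, let $S$ be its symmetric part, which is positive definite. Equation (5) has degree $3d$, where $d=n-1$, and its leading coefficient does not depend on $\sigma$. For small $\sigma$ it has $d$ roots near $\rho$ and $d$ roots near $-1$. For the remaining $d$ roots, $\lambda/\sigma$ approaches a root of $\det(\rho\nu S+R)=0$, which is negative. So exactly $d$ roots have positive real part.

As $\sigma\to\infty$, $d$ roots approach the solutions of $\det(\lambda A-R)=0$. These have positive real part, because $\lambda v^*Av=v^*Rv$ for some $v\neq0$ and $\operatorname{Re}v^*Av>0$. For the other $2d$ roots, $\lambda/\sqrt\sigma$ approaches the solutions of $\det(\nu^2S+A)=0$. The operator $S^{-1}A-I$ is similar to a nonzero skew-symmetric one, so $S^{-1}A$ has a nonreal eigenvalue $\mu$. One of the two solutions of $\nu^2=-\mu$ has positive real part. Thus more than $d$ roots have positive real part for large $\sigma$, and a root lies on the imaginary axis for some $\sigma$. ∎

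## 4. Impatient Agents

In this section agents choose exact best responses, so $c=0$. We first show that impatience makes the steady state unreachable, and then describe all paths in the two-strategy game.

### 4.1 Instability of the Steady State

**Lemma 4.** *Consider a linear potential game in which $\theta A-R$ is positive definite. The steady state has a neighborhood in the space of $(x,y,p)$ that every nonconstant path eventually stays outside. In particular, no nonconstant path converges.*

*Proof.* Measure $y$ from its steady state value, so that $\pi=Az-y$. Let $u=\alpha-k$ and $M(p)=h(p)-\langle p,k\rangle$. Then $\langle u,p\rangle=M(p)\ge\delta|p|$ for some $\delta>0$. Put

$$v=A^{-1}(\rho p+y)-z,\qquad w=y+RA^{-1}p,\qquad C=(I+A^{-1}R)A^{-1}.$$

The triple $(p,v,w)$ is a linear coordinate system, and

$$\dot p=Av,\qquad \dot v=-u+(\theta I-A^{-1}R)v+C(\rho p+y),\qquad \dot w=RA^{-1}w+O(|p|).$$

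Choose $\lambda>0$ so that $\theta A-R-\lambda A$ is positive definite, and let

$$V=M(p)+\tfrac12\langle v,Av\rangle+\tfrac12\langle w,R^{-1}w\rangle-\langle p,Cy\rangle-\lambda\langle p,v\rangle .$$

With $N=|p|+|v|+|w|$, differentiation gives

$$\dot V=\lambda M(p)+\langle v,(\theta A-R-\lambda A)v\rangle+\langle w,A^{-1}w\rangle+O(|p|N).$$

In a small closed ball $U$ around the origin, the terms of order $|p|N$ are dominated by $M(p)$. There $V$ is comparable to $|p|+|v|^2+|w|^2$, and $\dot V\ge\kappa V$ for some $\kappa>0$.

Consider the neighborhood $\{V<\min_{\partial U}V\}\cap U$. A path that is in it at some time was in it at all earlier times. A path that is in it at all times has $V\equiv0$, since otherwise $V$ would grow without bound. ∎

When $R=\varepsilon A$, Proposition 1 and Lemma 4 together show that $\theta=\varepsilon$ is the exact threshold for convergence under best responses, with any number of strategies.

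### 4.2 The Two-Strategy Game

We now use Loginov's coordinates. The number $x$ is the share of Left, $k\in(0,1)$, and $y$ is the state of indifference, so the payoff advantage of Left is $s(x-y)$. Let $sp$ be the advantage of Left in value, and put $\varepsilon=r/s$ and $q=x-y$. Paths are the bounded solutions, with $x\in[0,1]$, of

$$\dot x=\alpha-x,\qquad\dot y=\varepsilon(x-k),\qquad\dot p=\rho p-q, \tag{6}$$

where $\alpha=1$ if $p>0$, $\alpha=0$ if $p<0$, and $\alpha\in[0,1]$ if $p=0$. In Lemmas 5–8 we assume $\theta>\varepsilon$.

**Lemma 5.** *Along a nonconstant path, $p$ has arbitrarily late zeros, and $|q|$ is bounded away from $0$ on the set of sufficiently late zeros.*

*Proof.* If $p$ eventually kept one sign, $x$ would tend to $0$ or $1$ and $y$ would be unbounded. Suppose next that $p(t_j)=0$ and $q(t_j)\to0$ with $t_j\to\infty$. The right-hand side of (6) is upper semicontinuous with convex values. So a subsequence of the paths shifted by $t_j$ converges locally uniformly to a bounded solution with $p(0)=q(0)=0$. By Lemma 4, $x(0)\ne k$, and after relabeling the strategies $x(0)>k$.

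Let $\xi=x+\varepsilon(x-k)$, so that $\dot q=\alpha-\xi$. Suppose first that $\xi(0)<1$. The function $E=\frac12\dot p^2+\max(p,0)-\xi p$ satisfies $\dot E=\rho\dot p^2-\dot\xi p$. On a compact time interval where $0<\xi<1$, it is comparable to $\dot p^2+|p|$, so Gronwall's inequality gives $E\equiv0$. Thus $p=q=0$, and $x-k=y-k$ grows exponentially until $\xi=1$. Restarting the clock, we may assume $\xi(0)\ge1$.

Consider the maximal initial interval on which $x>k$. There $y$ increases, so $x-x(0)\ge q$ and

$$\dot q\le\xi(0)-\xi\le-(1+\varepsilon)q.$$

Hence $q\le0$ and $e^{-\rho t}p$ is nondecreasing. As long as $p=0$, we have $x=y$, which increases. Once $p>0$, we have $\alpha=1$. So $x$ never decreases, the interval is infinite, and $y$ is unbounded. This is a contradiction. ∎

A *Left phase* is a time interval in whose interior $p>0$ and at whose ends $p=0$ and $q\ne0$. A *Right phase* is defined in the same way with $p<0$. By Lemma 5, a nonconstant path eventually alternates between the two.

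Set $(w,P,Q,m)=(1-x,p,q,1-k)$ in a Left phase and $(w,P,Q,m)=(x,-p,-q,k)$ in a Right phase. In both cases

$$\dot w=-w,\qquad\dot Q=(1+\varepsilon)w-\varepsilon m,\qquad\dot P=\rho P-Q. \tag{7}$$

During a phase $Q$ goes from negative to positive, so $w>0$. Let $\varphi(w)=(1+\varepsilon)w-\varepsilon m\log w$. For $0<b<a$ define

$$\bar\varphi=\frac{\int_b^a\varphi(w)w^\theta\,dw}{\int_b^aw^\theta\,dw},\qquad v_0(a,b)=\varphi(a)-\bar\varphi,\qquad v_1(a,b)=\bar\varphi-\varphi(b).$$

Call $(a,b)$ *admissible* if $v_1>0$. Finally, put $\ell(a)=w_0e^{-a/w_0}$, where $w_0=\varepsilon\min(k,1-k)/(1+\varepsilon)$.

**Lemma 6.** *(i) If $w$ falls from $a$ to $b$ during a phase, then $(a,b)$ is admissible, and $|q|$ equals $v_0$ at the start and $v_1$ at the end. Conversely, let $(a,b)$ be admissible. Then $v_0>0$, and along the solution of (7) from $(w,P,Q)=(a,0,-v_0)$, $P$ is positive until it returns to $0$ at $w=b$, where $Q=v_1$.*

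*(ii) For all $b,v>0$ there is a unique $a>b$ with $v_1(a,b)=v$. The resulting map $(b,v)\mapsto(a,v_0)$ is smooth and injective, with positive Jacobian.*

*(iii) Every admissible pair satisfies $b>\ell(a)$.*

*Proof.* (i) Along (7), $Q+\varphi(w)$ is constant and $\frac{d}{dt}(e^{-\rho t}P)=-e^{-\rho t}Q$. The measure $e^{-\rho t}dt$ is proportional to $w^\theta dw$. So if $P=0$ at $w=a$, then $P=0$ at $w=b$ exactly when $Q=\bar\varphi-\varphi(w)$. This proves the first claim.

For the converse, strict convexity gives $\bar\varphi<\max\{\varphi(a),\varphi(b)\}$, so $v_1>0$ implies $v_0>0$. The function $Q$ is concave in time and goes from negative to positive, so it changes sign once. Hence $e^{-\rho t}P$ first rises and then falls back to zero.

(ii) With $N=\int_b^aw^\theta\,dw$, on the admissible set we have

$$\partial_av_1=a^\theta v_0/N>0,\qquad\partial_bv_0=-b^\theta v_1/N<0. \tag{8}$$

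Moreover, $v_1\to0$ as $a\downarrow b$ and $v_1\to\infty$ as $a\to\infty$. This gives existence, uniqueness, and smoothness. The Jacobian is $-\partial_bv_0/\partial_av_1>0$. The map is injective because $(a,v_0)$ determines $(b,v_1)$ by (i).

(iii) The function $\varphi$ is minimized at $w_m=\varepsilon m/(1+\varepsilon)\ge w_0$, and we may assume $b<w_m$. Then $\varphi(a)>\varphi(b)$ implies $a>w_m$ and $a-b>w_m\log(a/b)$. Hence $b>w_me^{-a/w_m}\ge\ell(a)$. ∎

Lemma 6 lets us follow a path backward in time. A phase that starts at $w=a$ is preceded by one that ends at $w=1-a$ with the same value of $|q|$. To obtain a map that is defined everywhere, we modify this rule in a region that paths do not visit. Fix $0<\delta<\ell(1)$ and a decreasing diffeomorphism $\chi:(0,\infty)\to(0,1)$ such that

$$\chi(a)=1-a\ \text{ for }a\le1-\delta,\qquad\chi(a)\le\ell(a)\ \text{ for }a\ge1-\delta.$$

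On the strip $Z=(0,1)\times(0,\infty)$ define

$$G_m(b,v)=(\chi(a),v_0),\qquad G=G_k\circ G_{1-k}.$$

Each $G_m$ is an orientation-reversing embedding of $Z$ into itself, so $G$ is an orientation-preserving embedding.

Along a path $a\le1$. By Lemma 6(iii), every phase ends with $b>\delta$, and the next one starts with $a<1-\delta$. Let $\omega_j=(b,v_1)$ describe the end of the $j$th Left phase of a nonconstant path. Together with Lemmas 1 and 5, this shows that for all large $j$,

$$G(\omega_{j+1})=\omega_j,\quad\text{and the }\omega_j\text{ lie in a compact subset of }Z. \tag{9}$$

The modification creates no fixed points. Indeed, a fixed point gives admissible pairs $(a_1,b_1)$ and $(a_2,b_2)$ with $b_1=\chi(a_2)$ and $b_2=\chi(a_1)$. Suppose that $a_2\ge a_1$. If $a_2\ge1-\delta$, then $b_1\le\ell(a_2)\le\ell(a_1)$, contrary to Lemma 6(iii). The case $a_1\ge a_2$ is symmetric. So the fixed points of $G$ are exactly the periodic paths with two phases per period.

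To count them we use the function

$$W(T)=1-\frac{(1-e^{-kT})(1-e^{-(1-k)T})}{k(1-k)\,T\,(1-e^{-T})}. \tag{10}$$

**Lemma 7.** *The ratio $W(\rho T)/W(T)$ has a negative derivative and falls from $\rho^2$ to $1$ as $T$ goes from $0$ to $\infty$.*

*Proof.* Put $t=T/2$ and $\psi(t)=\log(\sinh t/t)$. Then $W=1-e^{-\Lambda(t)}$, where

$$\Lambda(t)=\psi(t)-\psi(kt)-\psi((1-k)t)=\int_0^{kt}\!\!\int_0^{(1-k)t}\psi''(\sigma+\tau)\,d\tau\,d\sigma=\int_0^1\gamma(t\nu)\frac{\mu(\nu)}{\nu^2}\,d\nu .$$

Here $\gamma(t)=t^2\psi''(t)=1-t^2/\sinh^2t$ and $\mu(\nu)=\min\{\nu,k,1-k,1-\nu\}$. The elasticity of $\gamma$ is

$$\frac{t\gamma'(t)}{\gamma(t)}=2\cdot\frac{t\coth t-1}{t^2}\cdot\frac{t^4}{\sinh^2t-t^2}.$$

The first fraction equals $\sum_{j\ge1}2/(t^2+\pi^2j^2)$. The second is the reciprocal of a power series with nonnegative coefficients. Both are positive and decreasing, so $\log\gamma$ is concave in $\log t$. Also, $\log\mu$ is concave in $\log\nu$.

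In the variables $\log t$ and $\log\nu$, the last integral therefore has a jointly log-concave integrand. Marginals of log-concave functions are log-concave (Prékopa, 1973), so the elasticity of $\Lambda$ is nonincreasing. It is positive, because $\gamma'>0$. The elasticity of $W$ is that of $\Lambda$ multiplied by $\Lambda/(e^\Lambda-1)$, and hence it is strictly decreasing. This gives the sign of the derivative. The limits follow from $\Lambda\sim k(1-k)t^2/3$ at $0$ and $W\to1$ at infinity. ∎

The inequality $\theta>\varepsilon$ implies $1<\rho(1+\varepsilon)/(\rho-\varepsilon)<\rho^2$. By Lemma 7 there is a unique $T^*>0$ with

$$\frac{W(\rho T^*)}{W(T^*)}=\frac{\rho(1+\varepsilon)}{\rho-\varepsilon}. \tag{11}$$

**Lemma 8.** *The map $G$ has exactly one fixed point. It corresponds to phases of lengths $kT^*$ and $(1-k)T^*$, and the eigenvalues of $DG$ there satisfy $0<\lambda_1<1<\lambda_2$.*

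*Proof.* We parametrize a candidate cycle by its peak $x^+$ and its trough $x^-$. The Left phase has $(a,b)=(1-x^-,1-x^+)$ and the Right phase has $(a,b)=(x^+,x^-)$. Their lengths are

$$T_L=\log\frac{1-x^-}{1-x^+},\qquad T_R=\log\frac{x^+}{x^-}.$$

The map $(x^+,x^-)\mapsto(T_L,T_R)$ is a bijection onto $(0,\infty)^2$ with negative Jacobian. Fixed points are the zeros of

$$\Gamma_1=v_1^R-v_0^L,\qquad\Gamma_2=v_1^L-v_0^R$$

at which both pairs are admissible. Since $v_0+v_1=\varphi(a)-\varphi(b)$,

$$\Gamma_2-\Gamma_1=\varepsilon\big(kT_R-(1-k)T_L\big). \tag{12}$$

So a zero has $T_L=kT$ and $T_R=(1-k)T$ for some $T$.

*The period.* We impose the switching times and then check optimality, as in the theory of relay oscillations (Tsypkin, 1984). Let $\alpha$ be $T$-periodic, equal to $1$ on $(0,kT)$ and to $0$ on $(kT,T)$. Let $(x,y,p)$ be a periodic solution of the linear equations in (6). It is unique up to adding a constant to $y$, which also shifts $p$ by a constant.

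Let $\bar q_L$ and $\bar q_R$ be the averages of $q$ over the two intervals, with weights proportional to $e^{-\rho t}$. Since $Q+\varphi(w)$ is constant on each interval, $v_0^L=\bar q_L-q(0)$ and $v_1^R=\bar q_R-q(T)$. Integrating $\dot p=\rho p-q$ over each interval then gives

$$\Gamma_1=\bar q_R-\bar q_L=\rho\left(1+\frac1{e^{\rho kT}-1}+\frac1{e^{\rho(1-k)T}-1}\right)\big(p(kT)-p(0)\big).$$

Put $u=\alpha-k$ and $\zeta(t)=\rho\int_0^\infty e^{-\rho\tau}u(t+\tau)\,d\tau$. Then

$$(1+\rho)\dot p=(1-\varepsilon/\rho)\zeta-(1+\varepsilon)z, \tag{13}$$

because both sides are bounded solutions of $\dot Y-\rho Y=-(1+\rho)(u-(1+\varepsilon)z)$.

On $(0,kT)$, $z$ rises by $k(1-k)T(1-W(T))$, and $\zeta$ falls by $k(1-k)\rho T(1-W(\rho T))$. We integrate (13) using $z=u-\dot z$ and $\zeta=u+\dot\zeta/\rho$, and obtain

$$p(kT)-p(0)=\frac{k(1-k)T}{\rho(1+\rho)}\big[(\rho-\varepsilon)W(\rho T)-\rho(1+\varepsilon)W(T)\big].$$

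By Lemma 7, $\Gamma_1$ vanishes only at $T=T^*$, and its derivative in $T$ is negative there.

At $T=T^*$ choose the constant so that $p(0)=p(kT)=0$. Then $\bar q_L=\bar q_R=0$. The functions $z$ and $\zeta$ have mean zero. At time $0$, $z$ is minimal and $\zeta$ is maximal, and at time $kT$ the reverse is true. So (13) gives $v_1^R=\dot p(0)>0$ and $v_1^L=-\dot p(kT)>0$. Both pairs are admissible, and we have the unique fixed point.

*The eigenvalues.* By (8), the peak and trough $(x^+,x^-)$ of the Left phase are local coordinates on $Z$. The image $(\tilde x^+,\tilde x^-)$ under $G$ is determined by

$$\begin{aligned}v_1^R(\tilde x^+,x^-)-v_0^L(1-x^-,1-x^+)&=0,\\ v_1^L(1-\tilde x^-,1-\tilde x^+)-v_0^R(\tilde x^+,x^-)&=0.\end{aligned}$$

The derivative $J$ of the left-hand sides with respect to $(\tilde x^+,\tilde x^-)$ is triangular, and $\det J<0$ by (8). Setting $\tilde x^\pm=x^\pm$ turns the left-hand sides into $\Gamma$, so $D\Gamma=J(I-DG)$ at the fixed point.

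Now use the coordinates $T=T_L+T_R$ and $kT_R-(1-k)T_L$. By (12), the Jacobian of $\Gamma$ in these coordinates is $\varepsilon\,\partial_T\Gamma_1<0$. The change from $(x^+,x^-)$ to these coordinates reverses orientation, so $\det D\Gamma>0$. Hence $\det(I-DG)<0$. Since $\det DG>0$, the claim follows. ∎

Uniqueness of the fixed point does not by itself exclude longer cycles or irregular paths. What excludes them is that the fixed point has index $-1$. We use the following form of Brouwer's theory of plane homeomorphisms. Campos and Ortega (1997) apply that theory in a similar way to competitive systems.

**Franks' lemma** (Franks, 1988, Proposition 1.3). *Let $G$ be an orientation-preserving homeomorphism of the plane whose fixed points are isolated. Suppose that an open disk $U$ satisfies $G(U)\cap U=\emptyset$ and $G^j(U)\cap U\ne\emptyset$ for some $j>1$. Then $G$ has a fixed point of positive index.*

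**Proposition 3.** *Consider the two-strategy dynamics (6).*

*(i) If $\theta\le r/s$, every perfect foresight path converges to the steady state $(k,k)$.*

*(ii) If $\theta>r/s$, there is exactly one nonconstant periodic path $(x^\circ,y^\circ)$, up to time shifts. Its period $T^*$ solves (11). In each period, revising agents choose Left for time $kT^*$ and Right for time $(1-k)T^*$.*

*(iii) If $\theta>r/s$, then for every nonconstant path there is $t_0$ such that $(x,y)(t)-(x^\circ,y^\circ)(t+t_0)\to0$.*

*Proof.* Part (i) is a case of Proposition 1. Lemma 8 supplies the periodic path in (ii), and its uniqueness will follow from (iii).

We first extend $G$ to a homeomorphism. Let $\hat Z$ be the direct limit of $Z\to Z\to\cdots$, where every arrow is $G$. It is an increasing union of open copies $Z_0\subset Z_1\subset\cdots$ of $Z$. So it is a noncompact simply connected surface, and hence a plane. The map $G$ on $Z_0$ extends to an orientation-preserving homeomorphism of $\hat Z$ that carries $Z_{j+1}$ onto $Z_j$. Every fixed point of the extension therefore lies in $Z_0$. By Lemma 8 there is only one, $\omega^*$, and its index is $-1$.

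Take a nonconstant path and a limit point $\bar\omega\in Z$ of the sequence in (9). If $\bar\omega\ne\omega^*$, a small disk $U$ around $\bar\omega$ is disjoint from $G(U)$. This disk contains $\omega_i$ and $\omega_j$ for some large $i<j$, and $G^{j-i}(\omega_j)=\omega_i$. Franks' lemma then gives a fixed point of positive index, which is a contradiction. Hence $\omega_j\to\omega^*$.

The fixed point is hyperbolic, so the convergence is geometric. Each phase depends smoothly on its terminal data. Therefore the phases converge to those of the cycle, and the deviations of their lengths are summable. This proves (iii). ∎

Equation (11) shows how the cycle depends on patience. As $\theta\downarrow r/s$, the period tends to zero and the cycle shrinks to the steady state. For fixed $\theta>0$ and $r\to0$, the expansion $1-W(T)\sim1/(k(1-k)T)$ gives

$$T^*\sim\frac{\theta}{2+\theta}\cdot\frac{s}{r\,k(1-k)}.$$

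The second factor is the approximate period under myopic best responses, when $y$ has to cross the unit interval in both directions. With slowly changing payoffs, foresight thus shortens the cycle by the factor $\theta/(2+\theta)$.

## 5. Nonlinear Feedback

We now replace (1) by

$$\pi=\pi(x,y),\qquad\dot y=g(x,y),$$

where $y$ lies in a compact convex subset $Y$ of a Euclidean space and $g$ is $C^1$. Paths are defined by (2) and (3) and are required to remain in $X\times Y$. If $Y$ is forward invariant, they exist as in Lemma 1. A steady state is a pair with $g=0$ and $x\in\partial h(\pi/\rho)$.

We assume that the following conditions hold for some constant $K$.

**(N1)** There is a $C^2$ function $\Phi$ with $\pi=\nabla_x\Phi$, $\ \langle\nabla_y\Phi,g\rangle\le-|g|^2/K$, and $|\nabla_y\Phi|\le K|g|$.

**(N2)** There is a linear map $B$ such that, for all $x$, $x'$, and $y$,

$$|\pi(x,y)-\pi(x',y)|\le K|B(x-x')|,\qquad |B(x-x')|\le K|g(x,y)-g(x',y)|.$$

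Condition (N1) expresses negative feedback: the environment descends the potential that the agents climb. This is the skew-gradient structure of Yanagida (2002). Condition (N2) says that the aggregates $Bx$ which affect payoffs also affect the environment. The identity map is allowed.

**Proposition 4.** *Under (N1) and (N2) there is $\theta_0>0$, independent of the control cost, such that for $\theta<\theta_0$ every limit point of every perfect foresight path is a steady state. If there are finitely many steady states, every path converges.*

*Proof.* Constants denoted by $C$ do not depend on $\theta$, $c$, or the path. Write $\Delta x=x_{t+\tau}-x_t$ and $\Delta y=y_{t+\tau}-y_t$. By (N2),

$$|B\Delta x|\le C(|\dot y_t|+|\dot y_{t+\tau}|+|\Delta y|). \tag{14}$$

Condition (N2) also implies that the symmetric operator $\nabla_x^2\Phi$ vanishes on $\ker B$. Hence $\langle\eta,\nabla_x^2\Phi\,\eta\rangle\le C|B\eta|^2$ for all $\eta\in TX$. Adding and subtracting $\Phi(x_t,y_{t+\tau})$ in the definition of $D$, and using (N1) and (14), we get

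$$D(t,\tau)\le K|\dot y_t||\Delta y|+C|\Delta y|^2+C|B\Delta x|^2\le C\big(|\dot y_t|^2+|\dot y_{t+\tau}|^2+|\Delta y|^2\big).$$

Let $I_T=\int_0^T|\dot y|^2dt$. Since $|\Delta y|^2\le\tau\int_0^\tau|\dot y_{t+\sigma}|^2d\sigma$,

$$\int_0^TD(t,\tau)\,dt\le C(2+\tau^2)I_T+O(\tau+\tau^3).$$

Lemma 2, (N1), and $\rho\ge1$ now give

$$I_T/K\le4C\theta I_T+O(1).$$

For $\theta<\theta_0=1/(4CK)$, it follows that $\dot y$ is square integrable. It is also Lipschitz, so $\dot y\to0$. By (14) and (N2), $\pi_{t+\tau}-\pi_t\to0$ for each $\tau$. Lemma 3 shows that every limit point is a steady state. The set of limit points is connected, which gives the last claim. ∎

With two strategies and one environmental variable, the function $\Phi$ can be constructed from a sign condition. Let $x\in[0,1]$, let $Y$ be an interval, and let $\pi(x,y)$ denote the payoff advantage of Left.

**Corollary.** *Suppose that $\pi$ and $g$ are $C^2$, that $\pi_y\,g_x<0$ on $[0,1]\times Y$, and that $g(\cdot,y)$ has a zero $\xi(y)\in[0,1]$ for each $y$. Then the conclusions of Proposition 4 hold.*

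*Proof.* Since $g_x\neq0$, condition (N2) holds with $B$ the identity, and $\xi$ is $C^2$. Define

$$\Phi(x,y)=\int_{\xi(y)}^x\pi(\sigma,y)\,d\sigma+\int_{\min Y}^y\pi(\xi(\nu),\nu)\,\xi'(\nu)\,d\nu .$$

Then $\Phi_x=\pi$ and $\Phi_y=\int_{\xi(y)}^x\pi_y\,d\sigma$, whereas $g=\int_{\xi(y)}^xg_x\,d\sigma$. The last two quantities have opposite signs, and both are comparable to $|x-\xi(y)|$ in absolute value. This is (N1). ∎

In the renewable and decaying resource models of Tilman et al. (2020), $g$ is a positive function of $y$ times $x-y$. The corollary applies whenever a better environment lowers the advantage of the low-impact strategy.

In the oscillating tragedy of the commons of Weitz et al. (2016),

$$\dot y=\gamma y(1-y)(x-k),\qquad\pi=(1-y)\pi_0(x)+y\pi_1(x),\qquad\pi_0>0>\pi_1,$$

with $\gamma>0$. Take $c=0$ and $y(0)\in(0,1)$. The variable $\eta=\log\frac{y}{1-y}$ moves with bounded speed, and $\rho\ge1$. So there is $\eta_0$, independent of $\theta$, such that $p$ and $\eta$ have opposite signs whenever $|\eta|>\eta_0$. The derivative of $\eta+\gamma(x-k)$ is $\gamma(\alpha-k)$, which in that case also has the sign opposite to $\eta$ and is bounded away from zero. Hence every path eventually satisfies $|\eta|\le\eta_0+2\gamma$, and the corollary applies on the corresponding interval. For sufficiently patient agents, all these paths converge to the unique interior steady state.

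## 6. Conclusion

We have shown that the cycles created by negative feedback in Loginov's model survive perfect foresight exactly when the discount rate exceeds $r/s$. Above the threshold a single cycle attracts all nonconstant equilibrium paths. At or below it all paths converge, and this conclusion extends to potential games with any number of strategies and, for small discount rates, to nonlinear environments.

Several questions remain. First, the necessity part of Proposition 2 lets the control cost vary. For exact best responses with three or more strategies, we have identified the threshold only when $R$ is proportional to $A$. In other positive definite potential games, Proposition 1 and Lemma 4 leave undecided the discount rates between the smallest and largest eigenvalues of $A^{-1}R$.

Second, our proof that the cycle is unique and attracting relies on a planar return map. With more strategies, impatient agents may generate more complicated equilibrium behavior.

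Finally, the bound $\theta_0$ in Proposition 4 is only sufficient. It would be useful to find the exact threshold in specific resource models.
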